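# Wiener's lemma for convolution-dominated operators and the growth of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the convolution-dominated operators on every compactly generated locally compact group of polynomial growth form an inverse-closed algebra, and that these groups are rigidly symmetric. We determine all Lie groups, connected or not, on which this noncommutative Wiener lemma holds. For discrete groups we also show that Wiener's lemma for finitely supported functions is equivalent to subexponential growth.

## 1. Introduction

All groups are locally compact and second countable. We write $|E|$ for left Haar measure, $\Delta$ for the modular function, $\lambda$ for the left regular representation, and $G_0$ for the identity component. Lie groups may have countably many components, so they include the countable discrete groups.

A group has *subexponential growth* if $|S^n|^{1/n}\to1$ for every compact neighbourhood $S$ of $e$. A discrete group is *FC-hypercentral* if each nontrivial quotient has a nontrivial element with finite conjugacy class.

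An operator $T$ on $L^2(G)$ is *convolution-dominated* if $|T\xi|\le a*|\xi|$ for some $a\in L^1(G)$ and all $\xi$. These operators form a Banach $*$-algebra $CD(G)$. By [FL1, §2] they are exactly the operators

$$T\xi(x)=\int_G k(y,x)\,\xi(y^{-1}x)\,dy,\qquad \|T\|_{CD}=\int_G\operatorname*{ess\,sup}_x|k(y,x)|\,dy<\infty. \tag{1}$$

**Problem** (see [FL2]). For which $G$ is $\mathbb C1+CD(G)$ inverse-closed in $B(L^2(G))$?

When it is, we say that *Wiener's lemma holds on $G$*. There are two related notions: $G$ is *symmetric* if $L^1(G)$ is a symmetric Banach $*$-algebra, and *rigidly symmetric* if $L^1(G)\hat\otimes A$ is symmetric for every C\*-algebra $A$.

### Previous results

Wiener's lemma is known to hold on:

- discrete abelian groups (Gohberg–Kaashoek–Woerdeman, Baskakov, Sjöstrand; see [GS]) and locally compact abelian groups (Kurbatov [Ku]);
- Heisenberg groups with compact centre (Farrell–Strohmer [FS]);
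- finitely generated discrete groups of polynomial growth (Fendler–Gröchenig–Leinert [FGL]);
- groups with relatively compact commutator subgroup, and groups suitably tiled by an amenable, rigidly symmetric discrete subgroup (Fendler–Leinert [FL2]).

For a subalgebra of regular kernels it holds when $G$ is amenable and is rigidly symmetric as a discrete group [FL1]. It fails on the $ax+b$ group [FL1]. To my knowledge the problem was open even for the motion group $\mathbb R^3\rtimes SO(3)$.

Losert [Lo2] proved that compactly generated groups of polynomial growth are symmetric. Rigid symmetry, and its version for Fell bundles, is known for compact groups and for groups that are rigidly symmetric as discrete groups, such as nilpotent groups [LP, Po, FJM, Fl]. Recently Omland [Om] showed that a discrete group is symmetric if and only if it is FC-hypercentral.

### New results

**Theorem A.** *Let $G$ be compactly generated and of polynomial growth. Then Wiener's lemma holds on $G$. Moreover $G$ is rigidly symmetric, and the $L^1$-algebra of every separable Fell bundle over $G$ is symmetric.*

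**Theorem B.** *Suppose that $G$ has a compact normal subgroup $K$ such that $L=G/K$ is a Lie group. The following are equivalent.*

1. *Wiener's lemma holds on $G$.*
2. *$G$ has subexponential growth and is rigidly symmetric.*
3. *$G$ has subexponential growth and is symmetric.*
4. *$G$ has subexponential growth and $L/L_0$ is FC-hypercentral.*

*If $G$ is compactly generated, these conditions hold if and only if $G$ has polynomial growth.*

This solves the problem for all Lie groups and all almost connected groups. For discrete groups it also shows that symmetry implies rigid symmetry, a question recorded in [Po, FGL].

The discrete input to Theorem B is part of a stronger statement.

**Theorem C.** *Let $\Gamma$ be a countable group, let $1\le p<2$, and let $\mathcal A$ be $\mathbb C\Gamma$ or $\ell^1(\Gamma)$. The following are equivalent.*

1. *Every $f\in\mathcal A$ that is invertible on $\ell^2(\Gamma)$ has its inverse in $\ell^1(\Gamma)$.*
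2. *Every $f=f^*\in\mathcal A$ has real spectrum on $\ell^p(\Gamma)$.*
3. *$\Gamma$ has subexponential growth (if $\mathcal A=\mathbb C\Gamma$), or is FC-hypercentral (if $\mathcal A=\ell^1(\Gamma)$).*

The case $\mathcal A=\ell^1(\Gamma)$, $p=1$ is Omland's theorem. For $\mathcal A=\mathbb C\Gamma$, the sufficiency of subexponential growth goes back to Hulanicki [Hu]. In the other direction, condition 2 with $p=1$ was known to exclude free subsemigroups (Jenkins [Je]) and to imply amenability (Samei–Wiersma [SW]). Theorem C gives the exact condition. It also answers, for discrete groups, the question in [SW] of whether their theorem has an analogue for $1<p<2$.

I do not prove the converse of Theorem A for all compactly generated groups. Proposition 9 shows that a counterexample would yield a totally disconnected group of a kind whose existence is an open problem.

### Method

Gröchenig and Strohmer [GS] prove a Wiener lemma on a non-discrete group without hard analysis. They use structure theory to divide out a subgroup, dominate the operator by an integrable envelope on the quotient, and apply Wiener's lemma there. Our argument has a similar outline, taking as envelope the *operator norm of the part of the operator carried by each coset*. This makes the step available for many noncompact normal subgroups, and it can be iterated.

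Induction along such subgroups was used for scalar symmetry by Ludwig [Lu] and Losert [Lo2]. Our basic estimate combines Hulanicki's Cauchy–Schwarz argument [Hu] with the splitting in Newman's proof of Wiener's lemma [Ne].

We use the following published results. Here $r$ denotes spectral radius.

- **(T1)** A Banach $*$-algebra is symmetric iff its self-adjoint elements have real spectrum, iff $r(a)^2\le r(a^*a)$ for all $a$ (Shirali–Ford, Pták). Symmetry of groups passes to quotients and open subgroups. See [Pa].
- **(T2)** A compactly generated group of polynomial growth has a compact normal subgroup with Lie quotient [Lo1].
- **(T3)** Suppose $G$ has a finite series of closed normal subgroups with compactly generated factors, and acts on each factor with relatively compact orbits. Then $G$ has polynomial growth [Lo2].
- **(T4)** For finitely generated groups, polynomial growth, virtual nilpotence and FC-hypercentrality are equivalent (Gromov [Gr], McLain [Mc]).

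## 2. Operator-valued convolution

For a separable Hilbert space $H$, let $\mathcal L(G,H)$ be the space of weakly measurable $f:G\to B(H)$ with $\|f\|_1=\int\|f(x)\|\,dx<\infty$. It is a Banach algebra under convolution, which we write as $fg$. Put

$$r(f)=\lim_n\|f^n\|_1^{1/n},\qquad \Lambda(f)=\int_G f(x)\otimes\lambda(x)\,dx .$$

We say that $G$ has **property (W)** if $r(f)\le\|\Lambda(f)\|$ for all $H$ and all $f\in\mathcal L(G,H)$.

**Lemma 1.** *If $G$ has (W), then all conclusions of Theorem A hold for $G$.*

*Proof.* For $T$ as in (1), put $f_T(y)=M_{k(y,\cdot)}\lambda(y)$, where $M$ denotes multiplication. The map $T\mapsto f_T$ is an isometric homomorphism $CD(G)\to\mathcal L(G,L^2(G))$. The unitary $U\xi(x,z)=\xi(x,xz)$ on $L^2(G\times G)$ satisfies $U\Lambda(f_T)=(T\otimes1)U$. Hence (W) gives

$$r_{CD}(T)\le\|T\|\qquad(T\in CD(G)). \tag{2}$$

Let $A=c1+T$ be invertible. If $G$ is discrete, then $1\in CD(G)$ and we may assume $c\ne0$. Otherwise $c\neq0$ is automatic. Indeed, the unit vectors $\xi_V=|V|^{-1/2}1_V$ satisfy $\|a*\xi_V\|_2\to0$ as the neighbourhood $V$ shrinks to $e$. This is clear for $a\in C_c(G)$ and follows for $a\in L^1(G)$ by density. So $T$ is not bounded below.

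Let $\mathfrak B$ be the operator norm closure of $CD(G)$. Then $A^{-1}$ lies in the C\*-algebra $\mathbb C1+\mathfrak B$, so $A^{-1}-c^{-1}=-c^{-1}TA^{-1}\in\mathfrak B$. Choose $S\in CD(G)$ such that $R=1-A(c^{-1}+S)$ has operator norm less than $1$. We have $R\in CD(G)$, and (2) shows that

$$A^{-1}=(c^{-1}+S)\sum_{n\ge0}R^n\in\mathbb C1+CD(G).$$

A separable Fell bundle has a representation $\pi$ on a separable Hilbert space $H$ that is isometric on fibres, obtained from the regular representation. The map $\Phi\mapsto\pi\circ\Phi$ embeds its $L^1$-algebra isometrically in $\mathcal L(G,H)$, and $\Phi\mapsto\Lambda(\pi\circ\Phi)$ is a $*$-representation. Thus

$$r(\Phi)^2\le\|\Lambda(\pi\circ\Phi)\|^2\le r(\Phi^*\Phi),$$

and (T1) gives symmetry. The same argument applies to $L^1(G)\hat\otimes A$, since each element takes its values in a separable C\*-subalgebra of $A$. ∎

### Passing to a quotient

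Let $N$ be a closed normal subgroup whose Haar measure $m$ is invariant under conjugation by $G$, and let $Q=G/N$. Each coset $q$ carries a translate $m_q$ of $m$. This family of measures is preserved by left translations, right translations and inversion. We normalise so that Weil's formula $\int_G=\int_Q\int_q$ holds.

For integrable $B(H)$-valued functions $u$ on a coset $p$ and $v$ on a coset $q$, put

$$(u\star v)(x)=\int_p u(y)v(y^{-1}x)\,dm_p(y)\quad(x\in pq),\qquad \Lambda(u)=\int_pu(y)\otimes\lambda(y)\,dm_p(y).$$

Then $\Lambda(u\star v)=\Lambda(u)\Lambda(v)$. Weil's formula gives $(fg)|_q=\int_Q f|_p\star g|_{p^{-1}q}\,dp$. Iterating and integrating over $q$, we obtain

$$\|f_1\cdots f_n\|_1\le\int_{Q^n}\big\|f_1|_{q_1}\star\cdots\star f_n|_{q_n}\big\|_1\,dq_1\cdots dq_n. \tag{3}$$

Define

$$f^N(q)=\Lambda(f|_q),\qquad \|f\|_N=\int_Q\|f^N(q)\|\,dq .$$

The map $f\mapsto f^N$ is a contractive homomorphism $\mathcal L(G,H)\to\mathcal L(Q,H\otimes L^2(G))$. By Fell's absorption principle, $\lambda_G\otimes\lambda_Q$ is a multiple of $\lambda_G$. Therefore

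$$\|\Lambda(f^N)\|=\|\Lambda(f)\|. \tag{4}$$

We need one pointwise estimate. If $u,h,v$ are integrable functions on cosets, and $u,v$ are also square-integrable, then for almost every $x$

$$\|(u\star h\star v)(x)\|\le\|u\|_2\,\|\Lambda(h)\|\,\|v\|_2. \tag{5}$$

To see this, let $h$ live on $p$. On $L^2(G;H)=\int_Q^\oplus L^2(q;H)\,dq$, the operator $\Lambda(h)$ acts by the maps $\eta\mapsto h\star\eta$ from $L^2(q;H)$ to $L^2(pq;H)$. These maps are conjugate to one another by right translations, so each has norm $\|\Lambda(h)\|$. Thus $\|h\star(v\xi)\|_2\le\|\Lambda(h)\|\|v\|_2\|\xi\|$ for $\xi\in H$, and Cauchy–Schwarz gives (5). The estimate also holds with $h$ omitted.

**Definition.** A closed normal subgroup $N$ of $G$ is *tame* if every compact subset of $N$ lies in a compact neighbourhood $B$ of $e$ in $N$ that is invariant under conjugation by $G$ and satisfies $m(B^n)^{1/n}\to1$.

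Conjugation then preserves $m$, because it preserves $B$. Compact normal subgroups are tame.

**Proposition 2.** *If $N$ is tame, then $r(f)\le\|f\|_N$ for all $f\in\mathcal L(G,H)$. Consequently, if $G/N$ has (W), so does $G$.*

*Proof.* Fix $\varepsilon>0$. Write $f=f_0+g$, where $\|g\|_1\le\varepsilon$ and $f_0$ is bounded and supported in a compact neighbourhood $C$ of $e$. Split $g=\sum_{j\ge1}f_j$ into disjointly supported pieces, each supported in a left translate of $C$. Then

$$\sum_{j\ge0}\|f_j\|_N\le\rho:=\|f\|_N+2\varepsilon .$$

Choose $B\supseteq C^{-1}C\cap N$ as in the definition. For every $j\geq 0$ and every coset $q$, the function $f_j|_q$ is supported in a set $xB$. Also $M:=\int_Q\|f_0|_q\|_2\,dq$ is finite.

Since $B$ is invariant, $(x_1B)\cdots(x_nB)=x_1\cdots x_nB^n$. Hence the function

$$f_0|_{q_0}\star f_{j_1}|_{q_1}\star\cdots\star f_{j_k}|_{q_k}\star f_0|_{q_{k+1}}$$

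is supported in a set of measure at most $m(B^{k+2})$. By (5), its $L^1$-norm is at most

$$m(B^{k+2})\,\big\|f_0|_{q_0}\big\|_2\,\big\|f_0|_{q_{k+1}}\big\|_2\prod_{i=1}^k\|f_{j_i}^N(q_i)\|.$$

Integrate over the $q_i$ using (3), and sum over $j_1,\dots,j_k\ge0$. This gives

$$\|f_0f^kf_0\|_1\le M^2\,m(B^{k+2})\,\rho^k\qquad(k\ge0).$$

Now expand $(f_0+g)^n$ and group the terms by the first and last occurrence of $f_0$:

$$f^n=g^n+\sum_{a+b=n-1}g^af_0g^b+\sum_{a+k+b=n-2}g^af_0f^kf_0g^b .$$

Since $\|g\|_1\le\rho$, we get

$$\|f^n\|_1\le\rho^n+n\|f_0\|_1\rho^{n-1}+n^2M^2m(B^n)\rho^{n-2}.$$

Thus $r(f)\le\rho$. Letting $\varepsilon\to0$ proves the first claim.

Applying it to the powers of $f$ gives $r(f)\le r(f^N)$. If $G/N$ has (W), then $r(f^N)\le\|\Lambda(f^N)\|=\|\Lambda(f)\|$ by (4). ∎

## 3. Groups with property (W)

**Proposition 3.** *Every countable FC-hypercentral group $G$ has (W).*

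*Proof.* Fix $f$. Let $\mathcal N$ be the set of normal subgroups $N$ such that $\|f^n\|_N\ge r(f)^n$ for all $n$. It contains $\{e\}$.

If $N$ is the union of a chain $(N_\alpha)$, then $\|h\|_{N_\alpha}\to\|h\|_N$ for every $h$. Indeed, for finitely supported $h$ the two sides are eventually equal, and all these norms are dominated by $\|\cdot\|_1$. By Zorn's lemma, $\mathcal N$ has a maximal element $N$. Note that $r(f^N)=r(f)$.

Suppose $N\ne G$. The elements of $G/N$ with finite conjugacy class form a nontrivial normal subgroup $N'/N$. We claim it is tame. Each of its finite subsets lies in a finite invariant set $B=\{b_1,\dots,b_l\}\ni e$. For an element of $B^n$, take the lexicographically least word of length $n$ representing it. Its indices are nondecreasing, because $b_jb_i=b_i(b_i^{-1}b_jb_i)$. Hence $|B^n|\le(n+1)^l$, which proves the claim.

Proposition 2, applied in $G/N$, and Fell's absorption principle now give

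$$r(f)^n=r\big((f^n)^N\big)\le\big\|(f^n)^N\big\|_{N'/N}=\|f^n\|_{N'} .$$

So $N'\in\mathcal N$, a contradiction. Therefore $G\in\mathcal N$, and $r(f)\le\|f\|_G=\|\Lambda(f)\|$. ∎

**Lemma 4.** *Let $L$ be a Lie group of positive dimension and subexponential growth. Then $L$ has a nontrivial connected tame subgroup.*

*Proof.* Subexponential growth implies amenability. So if $L_0$ is semisimple, it is compact and we are done. Otherwise, the last nontrivial term of the closed derived series of the radical of $L_0$ is a closed normal subgroup of $L$ isomorphic to $\mathbb T^a\times\mathbb R^b$. If $a>0$, take $\mathbb T^a$. If $a=0$, let $V\subseteq\mathbb R^b$ be a minimal nonzero $L$-invariant subspace, and let $\Sigma\subseteq GL(V)$ be the image of $L$.

We first show that all eigenvalues of elements of $\Sigma$ have modulus one. If not, some $g\in L$ has an eigenvalue $\mu$ with $|\mu|\ge3$. Choose a real-linear $\ell:V\to\mathbb C$ and $v\in V$ with $\ell(gwg^{-1})=\mu\ell(w)$ for all $w$, and $\ell(v)=1$. Consider the $2^n$ elements

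$$v_\epsilon=\prod_{j=0}^{n-1}g^jv^{\epsilon_j}g^{-j},\qquad\epsilon\in\{0,1\}^n .$$

They are words of length at most $3n$ in $v,g^{\pm1}$, and their $\ell$-values differ pairwise by at least $1$. Since $V$ is closed, some compact neighbourhood $U$ of $e$ in $L$ has $UU^{-1}\cap V\subseteq\{|\ell|<1\}$. The sets $v_\epsilon U$ are then disjoint, contradicting subexponential growth.

Next we use Burnside's trace argument. The real span of $\Sigma$ acts faithfully and irreducibly on $V$, so it is a simple algebra. The form $\operatorname{tr}(ab)$ is nondegenerate on it, because its kernel is an ideal not containing $1$. Choose a basis $\sigma_i\in\Sigma$ of this algebra. Since $|\operatorname{tr}(\sigma\sigma_i)|\le\dim V$ for all $\sigma\in\Sigma$, the group $\Sigma$ is bounded. So $V$ has an invariant norm, and its balls show that $V$ is tame. ∎

**Proposition 5.** *Condition 4 of Theorem B implies (W).*

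*Proof.* Subexponential growth passes to quotients, since Weil's formula gives $|S^{n+1}|\ge m(S\cap N)\,|S^nN/N|$. Divide out $K$, and then apply Lemma 4 repeatedly. Each step lowers the dimension and leaves the component group unchanged. After finitely many quotients by tame subgroups we reach $L/L_0$. Now apply Propositions 3 and 2. ∎

**Proof of Theorem A.** By (T2), $G$ has a compact normal subgroup with Lie quotient $L$. The group $L/L_0$ is finitely generated and of polynomial growth, hence FC-hypercentral by (T4). Apply Proposition 5 and Lemma 1. ∎

Theorem A extends the Wiener property of Sjöstrand's class, in the form given in [GS], to nonabelian phase spaces.

**Corollary 6.** *Let $G$ be as in Theorem A, and let $\pi$ be a projective unitary representation of $G$. Suppose that $V\xi(x)=\langle\xi,\pi(x^{-1})g\rangle$ defines an isometry into $L^2(G)$ and that $Vg\in L^1(G)$. Then the bounded operators $A$ satisfying*

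$$|\langle A\pi(y)g,\pi(x)g\rangle|\le F(y^{-1}x)\quad\text{a.e., for some }F\in L^1(G),$$

*form an inverse-closed algebra.*

*Proof.* Since $G$ is unimodular, the condition says that $VAV^*\in CD(G)$. In particular $P=VV^*\in CD(G)$. If $A$ is invertible, then $VAV^*+1-P$ has inverse $VA^{-1}V^*+1-P$. This inverse lies in $\mathbb C1+CD(G)$ by Theorem A. Multiply it by $P$. ∎

## 4. The obstruction from exponential growth

**Proposition 7.** *If Wiener's lemma holds on $G$, then $G$ is symmetric and has subexponential growth.*

*Proof.* Inverse-closedness implies (2). For $f\in L^1(G)$ we have $\|\lambda(f)\|_{CD}=\|f\|_1$. Hence $r(f)^2\le\|\lambda(f)\|^2\le r(f^*f)$, and $G$ is symmetric by (T1).

Suppose that $\limsup|S^n|^{1/n}>1$ for some compact symmetric neighbourhood $S$ of $e$. Put $v_n=\int_{S^n}\Delta^{-1/2}$. Then $\limsup v_n^{1/n}>1$. This is clear if $\Delta=1$ on $S$. Otherwise take $s\in S$ with $\Delta(s)<1$ and use $s^{n-1}S\subseteq S^n$. After replacing $S$ by a power, the sets $D_n=S^n\setminus S^{n-1}$ satisfy

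$$\limsup_n\Big(\int_{D_n}\Delta^{-1/2}\Big)^{1/n}>3. \tag{6}$$

Let $U\subseteq S$ be an open symmetric neighbourhood of $e$. Put $e_x=|Ux|^{-1/2}1_{Ux}$ and $E_{x',x}\xi=\langle\xi,e_x\rangle e_{x'}$. In the form (1), the operator $E_{x',x}$ has the nonnegative kernel

$$k(y,w)=e_{x'}(w)\,e_x(y^{-1}w)\,\Delta(y^{-1}w).$$

It vanishes unless $w=u'x'$ and $y^{-1}w=ux$ with $u,u'\in U$, and then it equals $|U|^{-1}\Delta(uu')^{1/2}\Delta(y)^{-1/2}$. For $y\in Ux'x^{-1}U$ the set of such $w$ is open and nonempty. So, with constants depending only on $U$,

$$\operatorname*{ess\,sup}_w k(y,w)\asymp\Delta(y)^{-1/2}\,1_{Ux'x^{-1}U}(y). \tag{7}$$

Choose finite sets $F_n\subseteq D_n$ with $D_n\subseteq UF_n$. For $g\in F_n$, write $g=s_n\cdots s_1$ with $s_j\in S$, and put $x^g_j=s_j\cdots s_1x^g_0$. Since $G$ is not compact, the points $x_0^g$ can be chosen one after another so that the sets $\bigcup_jUx_j^g$ are disjoint for different $g$.

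The word for $g$ has minimal length, so $Ux_i^g\cap Ux_j^g\ne\emptyset$ forces $|i-j|\le2$. Thus each point of $G$ lies in at most three of the sets $Ux_j^g$. Define

$$T=\sum_{n\ge1}\ \sum_{g\in F_n}\ \sum_{j=1}^nE_{x^g_j,\,x^g_{j-1}} .$$

The overlap bound gives $\sum_{g,j}|\langle\xi,e_{x_j^g}\rangle|^2\le3\|\xi\|^2$, so $\|T\|\le3$. Together with (7), it also bounds the kernel of $T$ by a constant times $1_{S^3}(y)$. So $T\in CD(G)$.

All kernels involved are nonnegative. Hence the kernel of $T^n$ dominates that of $E_{x_n^g,x_0^g}$ for each $g\in F_n$. By (7),

$$\|T^n\|_{CD}\ge c\int_{UF_nU}\Delta^{-1/2}\ge c\int_{D_n}\Delta^{-1/2}.$$

By (6), $r_{CD}(T)>3\ge\|T\|$. This contradicts (2). ∎

## 5. Discrete groups: proof of Theorem C

Write $\lambda_q(f)$ for left convolution by $f$ on $\ell^q(\Gamma)$, and $r_q(f)$ for its spectral radius.

**3 ⇒ 1.** We have $r_1(f)\le\|\lambda_2(f)\|$ for all $f\in\mathcal A$. For $\ell^1(\Gamma)$ this is Proposition 3. For $f$ with finite support $S$ it follows from $\|f^n\|_1\le|S^n|^{1/2}\|\lambda_2(f)\|^n$. If $\lambda_2(f)$ is invertible and $c>0$ is small, the series $c\sum_n(1-cf^*f)^nf^*$ therefore converges in $\ell^1(\Gamma)$ to the inverse.

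**1 ⇒ 2.** Apply condition 1 to $f-\mu$ for $\mu\notin\mathbb R$.

**2 ⇒ 3.** We use random phases. They make the operator norm on $\ell^2$ small, while the following standard property of Mahler measure limits the cancellation in each coefficient of $f^n$.

**Lemma 8.** *Let $P\in\mathbb Z[z_1,\dots,z_l]$, and let $\rho_1,\dots,\rho_l>0$. If the monomial $z^\alpha$ occurs in $P$, then*

$$\int_{\mathbb T^l}\log|P(\rho_1z_1,\dots,\rho_lz_l)|\,dz\ge\log\rho^\alpha .$$

*Proof.* Some vertex $\beta$ of the Newton polytope of $P$ satisfies $\rho^\beta\ge\rho^\alpha$. Choose $\kappa\in\mathbb Z^l$ such that $\beta$ is the unique minimiser of $\langle\kappa,\cdot\rangle$ on the polytope. For $\eta\in\mathbb T$, the substitution $z_i\mapsto\eta^{\kappa_i}z_i$ preserves the integral. After division by $\eta^{\langle\kappa,\beta\rangle}$, we obtain a polynomial in $\eta$ whose constant term has modulus at least $\rho^\beta$. Average over $\eta$ and use Jensen's formula. ∎

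Assume that condition 3 fails. Fix $q\in(p,2)$ and an integer $k\ge2$ with $k/q>(k+1)/2$. We first find $f\in\mathcal A$ with

$$r_q(f)>\|\lambda_2(f)\|. \tag{8}$$

*Step 1: an upper bound on $\ell^2$.* Let $S_i=\{s_{i,1},\dots,s_{i,d}\}\subseteq\Gamma$ for $1\le i\le k$. Let $Z=(z_{ab})$ be a $d\times d$ matrix with independent entries, uniformly distributed on $\mathbb T$. Using coefficients of Bohnenblust–Hille type, put

$$h=\sum_{a\in\{1,\dots,d\}^k}z_{a_1a_2}z_{a_2a_3}\cdots z_{a_{k-1}a_k}\,\delta_{s_{1,a_1}\cdots s_{k,a_k}} .$$

Let $J\xi=(\xi,\dots,\xi)\in\ell^2(\Gamma)^d$, and let $U_i$ be the diagonal unitary with entries $\lambda(s_{i,a})$. Then

$$\lambda_2(h)=J^*U_1(Z\otimes1)U_2\cdots(Z\otimes1)U_kJ,$$

so $\|\lambda_2(h)\|\le d\|Z\|^{k-1}$. The standard bound $\mathbb E\|Z\|\le C\sqrt d$, with an absolute constant $C$ [La], gives

$$\mathbb E\log\|\lambda_2(h)\|\le\tfrac{k+1}2\log d+(k-1)\log C. \tag{9}$$

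*Step 2: a lower bound on $\ell^q$.* Let $f$ be a random element of $\ell^1(\Gamma)$ with uniformly bounded norm. For every finite nonempty $A\subseteq\Gamma$, the arithmetic–geometric mean inequality gives

$$\mathbb E\log\|f^n\|_q\ge\tfrac1q\log|A|+\min_{g\in A}\mathbb E\log|f^n(g)|. \tag{10}$$

Since $\|f^n\|_q\le\|\lambda_q(f)^n\|\le\|f\|_1^n$, Fatou's lemma gives

$$\mathbb E\log r_q(f)\ge\limsup_n\tfrac1n\,\mathbb E\log\|f^n\|_q. \tag{11}$$

*Step 3: the case $\mathcal A=\mathbb C\Gamma$.* There is a finite set $S\ni e$ with $\gamma=\lim\frac1n\log|S^n|>0$. By submultiplicativity, $|S^n|\ge e^{\gamma n}$ for all $n$. Take $S_1=\dots=S_k=S^R$ and $f=h$.

For each $g\in S^{Rkn}$, the coefficient $f^n(g)$ is a nonzero polynomial in the $z_{ab}$ with nonnegative integer coefficients. So $\mathbb E\log|f^n(g)|\ge0$ by Lemma 8. By (10) and (11),

$$\mathbb E\log r_q(f)\ge k\gamma R/q .$$

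Since $\log d=\gamma R+o(R)$, this exceeds the right side of (9) for large $R$. Some realisation of $f$ therefore satisfies (8).

*Step 4: the case $\mathcal A=\ell^1(\Gamma)$.* Now $\Gamma$ has an infinite quotient $\bar\Gamma$ in which every nontrivial conjugacy class is infinite. We use switching elements, as in [FHTV, Om].

For each finite $A\subseteq\bar\Gamma$ there is $t$ with $|AtA|=|A|^2$. Indeed, it suffices that $t^{-1}xt\notin AA^{-1}$ for all $x\in A^{-1}A\setminus\{e\}$. This excludes finitely many cosets of centralisers of infinite index. By B. H. Neumann's covering lemma, such cosets cannot cover $\bar\Gamma$.

Since $\bar\Gamma$ is infinite, we can successively choose $d$-element sets $S_1,\dots,S_k$ so that $A_0=S_1\cdots S_k$ has $d^k$ elements. Then choose $t_0,t_1,\dots$ so that $A_{j+1}=A_jt_jA_j$ has $|A_j|^2$ elements. Lift the elements of the $S_i$ and the $t_j$ to $\Gamma$. The corresponding sets in $\Gamma$ still satisfy $|A_m|=d^{k2^m}$.

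With further independent uniform phases $\zeta_j$, put

$$f=h\sum_{j\ge0}2^{-j-1}\zeta_j\delta_{t_j}.$$

Then $\|\lambda_2(f)\|\le\|\lambda_2(h)\|$.

Let $m\ge1$, $n=2^m$ and $g\in A_mt_0$. Multiply all $\zeta_j$ with $j\ge m$ by one more independent phase $\eta$. This leaves the distribution unchanged and makes $f^n(g)$ a polynomial in $\eta$. By Jensen's formula, setting these $\zeta_j$ to zero does not increase $\mathbb E\log|f^n(g)|$.

What remains is a polynomial with nonnegative integer coefficients in the $z_{ab}$ and the variables $2^{-j-1}\zeta_j$, $j<m$. The recursive description of $A_m$ writes $g$ as a word in which $t_j$ occurs $2^{m-1-j}$ times, apart from the final $t_0$. The corresponding monomial has modulus

$$\tfrac12\prod_{j<m}2^{-(j+1)2^{m-1-j}}\ge\tfrac12\,4^{-n}.$$

Lemma 8, (10) and (11) now give

$$\mathbb E\log r_q(f)\ge\tfrac kq\log d-\log4 .$$

For large $d$ this exceeds the right side of (9). Again some realisation satisfies (8).

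*Step 5: a self-adjoint element.* Take $f$ satisfying (8), and a spectral value $\mu$ of $\lambda_q(f)$ with $|\mu|=r_q(f)$. Then $u=\mu-f$ is invertible on $\ell^2$ but not on $\ell^q$. The same is true of at least one of $u^*u$ and $uu^*$. Call that element $a$.

Suppose that $a$ has real spectrum on $\ell^p$. We interpolate, as in [SW]. By the Riesz–Thorin theorem there is $\theta\in(0,1)$ such that every polynomial $P$ satisfies

$$|P(0)|\le r_q(P(a))\le r_p(P(a))^{1-\theta}\,r_2(P(a))^\theta .$$

By the Weierstrass theorem, we can arrange that $P(0)=1$, that $|P|\le2$ on the $\ell^p$-spectrum of $a$, and that $|P|$ is arbitrarily small on its $\ell^2$-spectrum. This is a contradiction, so condition 2 fails. ∎

## 6. The classification

**Proof of Theorem B.** Proposition 5 and Lemma 1 give 4 ⇒ 1 and 4 ⇒ 2. Proposition 7 gives 1 ⇒ 3, and 2 ⇒ 3 is trivial. If 3 holds, then $L/L_0$ is symmetric by (T1). It is therefore FC-hypercentral by Theorem C with $p=1$, or by [Om]. So 3 ⇒ 4.

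Now let $G$ be compactly generated. Polynomial growth implies 1 by Theorem A. Conversely, assume 4. By (T4), $L/L_0$ has a finitely generated nilpotent normal subgroup of finite index. Combine its lower central series with the series from the proof of Proposition 5. The result satisfies the hypotheses of (T3), so $G$ has polynomial growth. ∎

Finally, we describe what a counterexample to the unrestricted converse of Theorem A would require.

**Proposition 9.** *Let $G$ be compactly generated and not of polynomial growth, and suppose that Wiener's lemma holds on $G$. Then $G/G_0$ has a noncompact, compactly generated open subgroup of subexponential growth with no infinite discrete quotient.*

Whether any totally disconnected group with these properties exists is a question of Cornulier [Co, §5]. It is equivalent to the existence of a non-discrete, compactly generated, topologically simple group of intermediate growth.

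*Proof.* By Proposition 7, $D=G/G_0$ and its open subgroups are symmetric and have subexponential growth.

For a compactly generated open subgroup $E$ of $D$, let $\operatorname{Res}E$ be the intersection of its open normal subgroups. A compactly generated residually discrete group has a compact open normal subgroup [CM, Corollary 4.1]. This applies to $E/\operatorname{Res}E$. The resulting discrete quotient is virtually nilpotent by Theorem C and (T4), so it has a largest finite normal subgroup. Hence $E/\operatorname{Res}E$ has a largest compact normal subgroup $E^\flat/\operatorname{Res}E$. The subgroup $E^\flat$ is open and characteristic in $E$, and $E/E^\flat$ is virtually nilpotent.

Put $O=D^\flat$. We show by Milnor's argument that $O$ is compactly generated. The group $D/O$ has a subnormal series with finite or infinite cyclic factors. So it suffices to show that $E'$ is compactly generated whenever $E=E'\rtimes\langle t\rangle$ is, with $E'$ open in $D$.

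Choose a compact neighbourhood $S\subseteq E'$ of $e$ such that $S\cup\{t\}$ generates $E$. Let $E_n=\langle t^iSt^{-i}:0\le i\le n\rangle$. If this chain is strictly increasing, choose $x_n\in t^nSt^{-n}\setminus E_{n-1}$. The $2^n$ products $x_n^{\epsilon_n}\cdots x_1^{\epsilon_1}$, with $\epsilon_i\in\{0,1\}$, have length at most $3n$ and lie in distinct left cosets of the open subgroup $E_0$. This contradicts subexponential growth. Thus $E_n=E_{n-1}$ for some $n$, and $E_n$ then contains $t^iSt^{-i}$ for all $i\ge0$. The same argument applies to $t^{-1}$, so $E'$ is compactly generated.

Now $O^\flat$ is open and normal in $D$, so it contains $\operatorname{Res}D$. Since $O/\operatorname{Res}D$ is compact, $O/O^\flat$ is finite. Hence $O/\operatorname{Res}O$ is compact, and $O$ has no infinite discrete quotient.

If $O$ were compact, its preimage in $G$ would be open, normal and almost connected. By the Gleason–Yamabe theorem, this preimage would have a largest compact normal subgroup $K$, with Lie quotient. Then $K$ would be normal in $G$ and $G/K$ would be a Lie group. Theorem B would give polynomial growth, contrary to the hypothesis. ∎
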